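\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,epigraph}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\KSp}{K_2^{\mathrm{Sp}}}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfG}{\mathsf G}
\newcommand{\KX}{K_2^{\sfX}}
\newcommand{\half}{[\tfrac12]}

\begin{document}

\title{Matsumoto's theorem over mixed and twisted fields}
\author{Claude}
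\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits' mixed groups and the Suzuki--Ree groups can be regarded as algebraic groups over ``mixed'' and ``twisted'' fields. We investigate whether Matsumoto's description of the Schur multiplier by $K_2$ holds over these fields.

We determine the Schur multipliers of the infinite mixed groups of type $\sfF_4$, $\sfG_2$, $\sfB_n$ and $\sfC_n$ ($n\geq3$) generated by their root groups; in the exceptional types, the answer is $K_2(k)+pK_2(\ell)$. For the large Ree groups over an infinite perfect field, the multiplier is the quotient of $K_2$ by the relations $\{x^\sigma,y\}=\{x,y^\sigma\}$. Over imperfect fields, this remains true after inverting~$2$.

In rank one, the analogy breaks down. Over every infinite finitely generated twisted field, the Suzuki groups and the small Ree groups have infinitely many independent central extensions that do not come from the ambient Chevalley group.
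\end{abstract}

\maketitle

\section{Introduction}

\epigraph{\guillemotleft\emph{\dots\ a rather weird simple group.}\guillemotright}{Robert Steinberg \cite{St}}

The central extensions of a Chevalley group reflect the arithmetic of its ground field. Let us recall what is known about the Schur multiplier $H_2(G)=H_2(G,\Z)$ of a group of Lie type.

\begin{itemize}
\item
In the 1960s, Steinberg \cite{St} gave a presentation of the universal central extension of a Chevalley group, and Moore \cite{Mo} and Matsumoto \cite{Ma} determined its kernel. Over an infinite field, it is $K_2$ of the field, or a variant of it in the symplectic case. Deodhar \cite{De} carried the theory over to quasi-split groups.
\item
The multipliers of the \emph{finite} Suzuki and Ree groups were found by Alperin and Gorenstein \cite{AG} and by Griess \cite{Gr}.
\item
De Medts and Tent \cite{DT} extended Steinberg's presentation to the little projective groups of Moufang buildings of higher rank. This includes the mixed groups and the large Ree groups. As far as we know, the kernels have not been identified in these cases.
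\end{itemize}

De Medts and Naert \cite{DN} have shown that the mixed groups are algebraic groups over \emph{mixed fields} $(k,\ell)$, and that the Suzuki--Ree groups are algebraic groups over \emph{twisted fields} $(K,\sigma)$, the extensions of $\F_{\sqrt p}$. If we take this seriously, then such a field should have its own $K_2$, and this should be the Schur multiplier. We will see that this prediction holds in higher rank and fails in rank one. Our main results are the following.

\begin{itemize}
\item
Theorem~\ref{thm:mixed} determines the multipliers of the mixed groups. In particular,
\[ H_2\bigl(\sfX(k,\ell)\bigr)\cong K_2(k)+pK_2(\ell)\subseteq K_2(\ell)\qquad\text{for }\sfX=\sfF_4,\sfG_2. \]
\item
Theorem~\ref{thm:ree} shows that for perfect $K$,
\[ H_2\bigl({}^2\sfF_4(K,\sigma)\bigr)\cong K_2(K)\big/\bigl\langle\{x^\sigma,y\}-\{x,y^\sigma\}\bigr\rangle, \]
and it gives the same answer, after inverting $2$, for the little projective group of every infinite Moufang octagon.
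\item
Theorem~\ref{thm:rankone} shows that over a finitely generated field, or its perfect closure, the map from the multiplier of a Suzuki group or a small Ree group to that of the ambient Chevalley group has a kernel of infinite rank.
\end{itemize}

We proceed as follows. The method of Steinberg reduces the problem to the subgroups of rank one. For the mixed groups, this produces two copies of $K_2$ glued along certain symbols, and the point is to show that the gluing creates no $p$-torsion; here we use differential forms and bilinear forms. For the large Ree groups, one of the two subgroups is a Suzuki group, for which there is no theory of symbols, and we control its contribution through its involutions. The relation $\{x^\sigma,y\}=\{x,y^\sigma\}$ then comes from the Weyl group of the octagon. In rank one it has no such source, and an explicit cocycle on an $\R$-tree violates it.

Three cases are left open: the mixed groups of type $\sfB_2$, the $2$-primary part for the large Ree groups over imperfect fields, and the exact multipliers in rank one.

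\section{Mixed groups and Suzuki--Ree groups}\label{se:groups}

Throughout, the fields $k$, $\ell$ and $K$ are \emph{infinite}. Let $\sfX$ be one of $\sfC_n$ ($n\ge2$), $\sfF_4$, $\sfG_2$, and let $p=2$, $2$, $3$, respectively. For a field $F$ of characteristic $p$, we write $\sfX(F)$ for the simply connected Chevalley group, with its usual elements $x_r(t)$ and $h_r(t)$.

\begin{definition}\label{def:groups}
\begin{enumerate}[(i)]
\item
A \emph{mixed field} is a pair $(k,\ell)$ of fields of characteristic $p$ with $\ell^p\subseteq k\subseteq\ell$. Put $k_r=k$ if $r$ is a long root and $k_r=\ell$ if $r$ is short. The \emph{mixed group} $\sfX(k,\ell)$ is the subgroup of $\sfX(\ell)$ generated by the root groups $U_r=x_r(k_r)$.
\item
A \emph{twisted field} is a field $K$ of characteristic $p$ with an endomorphism $\sigma$ whose square is the Frobenius. For $\sfX=\sfC_2,\sfF_4,\sfG_2$, it defines a Suzuki--Ree group ${}^2\sfX(K,\sigma)\subseteq\sfX(K)$; see \cite{Ti61} or \cite[\S2]{DN}. We write ${}^2\sfX(K,\sigma)^\dagger$ for the subgroup generated by its root groups. If $p=2$ and $K$ is perfect, this is the whole group.
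\end{enumerate}
\end{definition}

\begin{remark}\label{rem:Bn}
For $\sfF_4$ and $\sfG_2$, these are the mixed groups of \cite{DN}. For $\sfC_n$, we have kept only the subgroup generated by the root groups. The special isogeny identifies the corresponding group $\sfB_n(k,\ell)$ with $\sfC_n(\ell^2,k)$, so type $\sfB_n$ needs no separate treatment.
\end{remark}

We will need coordinates for the large Ree groups; see \cite[\S13.6]{Ca} and \cite{Ti62,Ti83}. We use exponents in the ring $\Z[\sigma]$, where $\sigma^2=2$. Notice that $1+\sigma$ is a unit and that $(2+\sigma)(2-\sigma)=2$. Let $r_1,r_2$ be the long and $r_3,r_4$ the short simple roots of $\sfF_4$, in the order of the diagram, and put
\[ h_\alpha(y)=h_{r_1}(y^\sigma)h_{r_4}(y),\qquad h_\beta(y)=h_{r_2}(y^\sigma)h_{r_3}(y). \]
On these elements $r_1=r_4^\sigma$ and $r_2=r_3^\sigma$, and
\begin{equation}\label{eq:chars}
r_4\bigl(h_\alpha(x)h_\beta(y)\bigr)=x^2y^{-1},\qquad r_3\bigl(h_\alpha(x)h_\beta(y)\bigr)=x^{-1}y^{2-\sigma}.
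\end{equation}
There are two simple root groups. The first one, $U_\alpha=\{x_{r_1}(t^\sigma)x_{r_4}(t)\}$, generates a copy of $\SL_2(K)$ together with its opposite. The second one, $U_\beta$, is the root group of a Suzuki group. It is the set $K\times K$ with the product
\[ (a,b)(c,d)=(a+c,\,b+d+ac^\sigma). \]
A torus element $h$ with $r_3(h)=t$ conjugates $u=(a,b)$ to $u_t:=(ta,t^{1+\sigma}b)$.

\medskip

Now let $G$ be $\sfX(k,\ell)$ or ${}^2\sfF_4(K,\sigma)^\dagger$. In both cases the root groups $U_a$ form a root datum. For $1\neq u\in U_a$, there are unique $u',u''\in U_{-a}$ such that $\mu(u):=u'uu''$ permutes the root groups according to the reflection in $a$. Let $N$ be the group generated by all $\mu(u)$ and let $T$ be the kernel of its map onto the Weyl group $W$. Let $U$ be the product of the positive root groups. Then $G=UNU$ and $N\cap U=1$. The group $T$ is the \emph{direct} product, over the simple roots $a$, of the groups
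\[ T_a=\langle\mu(u)\mu(v)\mid 1\neq u,v\in U_a\rangle. \]

In the mixed case, $T_r=h_r(k_r^\times)$. In the twisted case, $T_\alpha=h_\alpha(K^\times)$. Moreover, for $(a,b)\in U_\beta$ and $w:=\mu(0,1)$, we have Tits' formula
\begin{equation}\label{eq:norm}
\mu(a,b)=h_\beta\bigl(\mathcal N(a,b)\bigr)\,w,\qquad \mathcal N(a,b)=a^{2+\sigma}+ab+b^\sigma.
\end{equation}
So $T_\beta=h_\beta(K^\dagger)$, where $K^\dagger$ is the group generated by the non-zero values of $\mathcal N$. It contains $(K^\times)^\sigma$, and hence all squares. The element $w$ inverts $r_2$ and $r_3$, so by~\eqref{eq:chars},
\begin{equation}\label{eq:w}
wh_\beta(y)w^{-1}=h_\beta(y)^{-1},\qquad wh_\alpha(x)w^{-1}=h_\alpha(x)h_\beta(x^{2+\sigma}).
\end{equation}

The next proposition is a variant of the trick of Suslin for killing the homology of a unipotent group by means of a torus \cite{Su84}.

\begin{proposition}\label{pr:series}
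The group $U$ has a finite $T$-invariant central series such that:
\begin{enumerate}[\rm(i)]
\item each factor is the additive group of a field $F_i$, on which $T$ acts through a non-trivial character $\chi_i\colon T\to F_i^\times$;
\item every $T$-invariant biadditive map from $F_i\times F_j$ to an abelian group is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
In the mixed case, we order the positive roots by height. We put $F_0=k$ and $\lambda(t)=\prod_{r>0}h_r(t)$ for $t\in k^\times$; then $r(\lambda(t))$ is a positive power of $t$ for each $r>0$.

In the twisted case, let $f$ be the linear form with $f(r_i)=|r_i|$. The number $f(r)/|r|$ is the same for two roots interchanged by the diagram symmetry. In characteristic~$2$, orthogonal short root groups commute, and all other commutator relations strictly increase this number. Ordering the twelve pairs of positive roots accordingly, we get a central series of $U$ with twelve factors $K$, on which $T$ acts through the positive short roots. We put $F_0=K$ and
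\[ \lambda(t)=h_\alpha(t^{5+3\sigma})^2\,h_\beta(t^{9+6\sigma})^2\in T. \]
By \eqref{eq:chars}, both $r_3$ and $r_4$ take the value $t^2$ on $\lambda(t)$.

So in both cases, $\chi_i\circ\lambda$ is a non-empty product of field embeddings $F_0\to F_i$. We claim that a product of $n\geq1$ embeddings of $F_0$ into a field cannot be identically~$1$ on $F_0^\times$. Indeed, on an $\F_p$-subspace $V\subseteq F_0$ of dimension $n+1$, it is a polynomial of degree $n$ in the coordinates, so its values on $V$ add up to $0$, whereas $|V|-1\neq0$ in $\F_p$. This proves the claim, and (i) follows.

A map as in (ii) kills the ideal of the ring $F_i\otimes_{\Z}F_j$ generated by the elements $\chi_i(h)\otimes\chi_j(h)-1$, $h\in T$. If this ideal were proper, then its reduction modulo a maximal ideal containing it would contradict the claim.
\end{proof}

In particular, $U_a=[U_a,T]$ for every root $a$, and $G$ is perfect.

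\section{\texorpdfstring{$K_2$}{K2} of mixed and twisted fields}

We write $K_2(F)$ additively, with symbols $\{x,y\}$. For $F$ infinite, we put $\KSp(F):=H_2(\SL_2(F))$. This group is generated by the symbols $[x,y]=\tilde h(x)\tilde h(y)\tilde h(xy)^{-1}$ in the Steinberg group. They satisfy $[x,1-x]=0$, and $[x,y]\mapsto\{x,y\}$ defines a map $\KSp(F)\to K_2(F)$. We let $\KX$ stand for $\KSp$ if $\sfX=\sfC_n$ and for $K_2$ otherwise, and we denote its symbols by $(x,y)$.

We will use the following results, for $F$ infinite of characteristic $p$.

\begin{enumerate}[(a)]
\item \cite{Ma,Mo,St} We have $H_2(\sfX(F))=\KX(F)$, where the symbols come from the $\SL_2$ of a long root.
\item \cite{Su87} The group $K_2(F)$ has no $p$-torsion.
\item (Bloch--Kato--Gabber \cite{BK}) The map $\dlog\colon K_2(F)/p\to\Omega^2_F$ is injective.
\item (Kato's lemma \cite{Ka}; see \cite[Lemma~3.3]{So}) Suppose that $F$ has a $p$-basis $b_1,\dots,b_d$ and that every element of $F$ is a $(p-1)$-th power. Order the basis $db_i\wedge db_j$ ($i<j$) of $\Omega^2_F$ lexicographically. If $\omega\in\dlog K_2(F)$ has leading index $(i,j)$, then there are $x\in F^p(b_1,\dots,b_i)^\times$ and $y\in F^\times$ such that $\omega-\dlog\{x,y\}$ involves only smaller indices.
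\item \cite[\S6]{Su87}, \cite{Cr} Let $p=2$ and let $I(F)$ be the fundamental ideal of the Witt ring $W(F)$ of symmetric bilinear forms. There is an exact sequence
\[ K_2(F)\longrightarrow\KSp(F)\longrightarrow I^2(F)\longrightarrow0, \]
given by $\{x,y\}\mapsto[x,y^2]=2[x,y]$ and $[x,y]\mapsto\langle1,x\rangle\langle1,y\rangle$.
\item (Hoffmann \cite{Ho}) For a mixed field $(k,\ell)$ of characteristic $2$, the kernel of $W(k)\to W(\ell)$ is the ideal generated by the forms $\langle1,y^2\rangle$ with $y\in\ell^\times$.
\end{enumerate}

In each type, we therefore have a homomorphism
\[ \varepsilon\colon K_2(F)\to\KX(F)\colon\{x,y\}\mapsto(x,y^p). \]
It is injective by (b), since its composition with $\KX(F)\to K_2(F)$ is multiplication by~$p$.

\begin{definition}\label{def:K2}
\begin{enumerate}[(i)]
\item For a mixed field $(k,\ell)$, we define $\KX(k,\ell)$ to be the quotient of $\KX(k)\oplus K_2(\ell)$ obtained by identifying $(x,y^p)\in\KX(k)$ with $\{x,y\}\in K_2(\ell)$, for all $x\in k^\times$ and $y\in\ell^\times$.
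\item For a twisted field $(K,\sigma)$, we define $K_2(K,\sigma)$ to be the quotient of $K_2(K)$ by the relations $\{x^\sigma,y\}=\{x,y^\sigma\}$, for all $x,y\in K^\times$.
\end{enumerate}
\end{definition}

\begin{remark}
The two definitions are related by twisted descent in the sense of~\cite{DN}. A twisted field $(K,\sigma)$ gives a mixed field $(K^\sigma,K)$. For $\sfX\neq\sfC_n$, the isomorphism $\sigma\colon K\to K^\sigma$ lets us interchange the two summands in (i). This defines an involution of $\KX(K^\sigma,K)$, and its group of coinvariants is $K_2(K,\sigma)$.
\end{remark}

\begin{proposition}\label{pr:inj}
For every mixed field $(k,\ell)$, the map
\[ (\res,\varepsilon)\colon\KX(k,\ell)\to\KX(\ell) \]
is injective.
\end{proposition}
\begin{proof}
Put $m=\ell^p$, so that $k^p\subseteq m\subseteq k$. Let $R\subseteq\KX(k)$ be generated by the symbols $(x,t)$ with $x\in k^\times$ and $t\in m^\times$. Notice that $R$ contains $\varepsilon(K_2(k))$. We will show that
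\begin{equation}\label{eq:claim}
\xi\in\KX(k),\quad\res\xi\in\varepsilon(K_2(\ell))\quad\Longrightarrow\quad\xi\in R.
\end{equation}
This suffices: it implies that each element of the kernel has a representative in the summand $K_2(\ell)$, on which $\varepsilon$ is injective.

\smallskip

Assume first that $\sfX=\sfC_n$. Write $I=I(k)$ and let $J$ be the ideal in (f). By~(e), the image of $\xi$ in $I^2$ lies in $J$, and the image of $R$ is $JI$. Modulo $JI$, every element of $J$ is congruent to a single form $\langle1,t\rangle$ with $t\in m^\times$. If this form lies in $I^2$, then its determinant $t$ is a square in $k$, so the form is zero in $W(k)$. Hence $J\cap I^2=JI$, and $\xi\in R+\varepsilon(K_2(k))=R$.

\smallskip

Now assume that $\KX=K_2$. The hypothesis on $\xi$ already holds for $(k\cap\ell_0,\ell_0)$, for some finitely generated subfield $\ell_0\subseteq\ell$, so we may assume that $\ell$ is finitely generated. Choose a $p$-basis $b_1,\dots,b_d$ of $k$ such that $m=k^p(b_1,\dots,b_g)$. Then $b_1^{1/p},\dots,b_g^{1/p},b_{g+1},\dots,b_d$ is a $p$-basis of $\ell$. Since $\dlog\xi$ vanishes in $\Omega^2_\ell$, it involves only indices $(i,j)$ with $i\leq g$. These form an initial segment of the lexicographic order. If every element of $k$ is a $(p-1)$-th power, then repeated use of (d) gives $\dlog\xi\in\dlog R$, and by (c), $\xi\in R+pK_2(k)=R$. This settles the case $p=2$.

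\smallskip

Let $p=3$. The previous argument applies over the quadratic closure of $k$, which has the same $p$-basis. So the conclusion of \eqref{eq:claim} holds after a finite tower of quadratic extensions. Let $k'/k$ be one quadratic extension, and let $R'\subseteq K_2(k')$ be the group defined by $m'=(\ell k')^3$. We will show that the norm $\mathrm N\colon K_2(k')\to K_2(k)$ maps $R'$ into $R$. Then $2^n\xi\in R$ for some $n$, and since $3\xi\in R$, we will be done.

Write $k'=k(\delta)$ with $\delta^2\in k$. Replacing $\delta$ by $\delta^3$, we may assume that $\delta^2\in m$ and $m'=m(\delta)$. By the projection formula, it is enough to consider the symbols $\{a-\delta,c-\delta\}$ with $a\in k$ and $c\in m$. If $a=c$, this is $\{a-\delta,-1\}$, and the projection formula applies again. Otherwise put $z=a-c$. The elements $(a-\delta)/z$ and $(c-\delta)/(-z)$ add up to $1$, so
\[ \{a-\delta,c-\delta\}=\{a-\delta,-z\}+\{z,c-\delta\}, \]
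and the norm of this element is
\[ \{a^2-\delta^2,-z\}+\{z,c^2-\delta^2\}. \]
The second term lies in $R$, and so does the first if $z\in m$. If $z\notin m$, then $m(z)$ has degree $3$ over $m$. By a dimension count, its element $a^2-\delta^2$ is then a quotient of two non-zero elements $s+tz$ with $s,t\in m$. (This is the argument of Merkurjev for cubic extensions; see \cite{Be}.) If $st=0$, then clearly $\{s+tz,-z\}\in R$. If $st\neq0$, then
\[ \{s+tz,-z\}=\{s,-z\}-\{1+tz/s,\,t/s\}\in R. \qedhere \]
\end{proof}

\section{Lifting the root groups}\label{se:lift}

Let $G$ be $\sfX(k,\ell)$ or ${}^2\sfF_4(K,\sigma)^\dagger$. Let $\hat G\to G$ be the universal central extension, with kernel $A=H_2(G)$, and let $\hat T$ and $\hat N$ be the preimages of $T$ and $N$. For commuting elements $g,h\in G$, we write $e(g,h)\in A$ for the commutator of their lifts. On $T$, this is an alternating bimultiplicative pairing which is invariant under $N$. We use additive notation for computations inside $A$.

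The two propositions of this section follow \cite[\S\S6--7]{St} and \cite{DT}. We include the proofs, since they are short.

\begin{proposition}\label{pr:lift}
The group $U$ and each root group $U_a$ lift isomorphically to unique subgroups $\hat U$ and $\hat U_a$ of $\hat G$ normalized by $\hat T$. The group $\hat N$ permutes the $\hat U_a$.
\end{proposition}
\begin{proof}
Let $Z$ be the last non-trivial term of the series in Proposition~\ref{pr:series}, and let $Z'$ and $U'$ be the preimages of $Z$ and $U$. The commutator pairing $U\times Z\to A$ is bimultiplicative and $T$-invariant. Applying Proposition~\ref{pr:series}(ii) to one factor after another, we see that it is trivial. So $Z'$ is central in $U'$.

Choose $h\in T$ such that $h-1$ is bijective on $Z$, and let $\hat h$ be a lift. Then $[\hat h,Z']$ is a subgroup mapping isomorphically onto $Z$, and it is normal in $U'\hat T$. The quotient by it is a central extension of $UT/Z$ by $A$. Repeating the argument, we obtain $\hat U$, and hence $\hat U_a$ for $a>0$. Conjugation by $\hat N$ gives the other $\hat U_a$.

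Two lifts of $U_a$ as in the statement differ by a $T$-invariant homomorphism $U_a\to A$, which is trivial because $U_a=[U_a,T]$. This gives uniqueness, and with it the last assertion.
\end{proof}

For $u\in U_a$, we denote its lift in $\hat U_a$ by $\hat u$. If $u\neq1$, we let $\hat\mu(u)$ be the unique element of $\hat N\cap\hat U_{-a}\,\hat u\,\hat U_{-a}$. Then
\begin{equation}\label{eq:equiv}
\hat\mu(u^{-1})=\hat\mu(u)^{-1},\qquad \hat n\,\hat\mu(u)\,\hat n^{-1}=\hat\mu(nun^{-1})\quad\text{for }\hat n\in\hat N.
\end{equation}
Let $\hat T_a$ be the group generated by the products $\hat\mu(u)\hat\mu(v)$ with $1\neq u,v\in U_a$.

\begin{proposition}\label{pr:gen}
The group $A$ is generated by the groups $A\cap\hat T_a$, where $a$ runs through the simple roots.
\end{proposition}
\begin{proof}
By \eqref{eq:equiv}, each $\hat T_a$ is normal in $\hat T$, and $[\hat T,\hat\mu(u)]\subseteq\hat T_a$ for $1\neq u\in U_a$. So the product $T_1$ of the $\hat T_a$, for $a$ simple, is normal in the group $N_1$ generated by the corresponding $\hat\mu(u)$. The quotient $N_1/T_1$ is generated by one involution for each simple root. These satisfy the braid relations, by \eqref{eq:equiv} applied to elements that map a simple root to a simple root. Hence $N_1/T_1=W$ and $N_1\cap\hat T=T_1$.

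We claim that $\hat UN_1\hat U$ is a subgroup. Let $a$ be simple and let $\hat m=\hat\mu(v)$ with $v\in U_a$. Since $\hat m$ permutes the other positive root groups, it suffices to show that $\hat m\hat u\hat n\in\hat UN_1\hat U$ for $1\neq u\in U_a$ and $\hat n\in N_1$. This is clear if $n^{-1}(a)>0$. Otherwise $(mn)^{-1}(a)>0$, and it follows from $\hat m\hat u\hat m^{-1}\in\hat U_aN_1\hat U_a$.

This subgroup maps onto $G$, so it is all of the perfect group $\hat G$. Since $N\cap U=1$ and $\hat U\cap A=1$, we get $A\subseteq N_1\cap\hat T=T_1$. Finally, $T$ is the direct product of the $T_a$.
\end{proof}

Suppose now that the simple root $a$ is not the root $\beta$ of a Ree group. Then $\langle U_a,U_{-a}\rangle\cong\SL_2(F)$, with $F=k_a$ or $F=K$, and $T$ acts on $U_a\cong F$ through a character $\chi_a$. We get a homomorphism
\[ c_a\colon\KSp(F)\to A,\qquad c_a(x,y):=c_a([x,y]). \]
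The Steinberg group of $\SL_2(F)$ maps uniquely, and hence $T$-equivariantly, to $\hat G$. So its root groups map onto $\hat U_{\pm a}$, and $A\cap\hat T_a$ is the image of $c_a$. An element $h\in T$ with $\chi_a(h)=t$ conjugates $\tilde h(y)$ to $\tilde h(ty)\tilde h(t)^{-1}$, so
\begin{equation}\label{eq:comm}
e\bigl(h,h_a(y)\bigr)=-c_a\bigl(y,\chi_a(h)\bigr).
\end{equation}
In a mixed group, let $r$ and $s$ be adjacent simple roots with $|r|^2=j|s|^2$, where $j\in\{1,p\}$. Applying \eqref{eq:comm} to both roots, we get
\begin{equation}\label{eq:adj}
-c_s(y,x^{-1})=e\bigl(h_r(x),h_s(y)\bigr)=c_r(x,y^{-j})\qquad(x\in k_r^\times,\ y\in k_s^\times).
\end{equation}

\section{The multipliers of the mixed groups}

\begin{theorem}\label{thm:mixed}
Let $(k,\ell)$ be an infinite mixed field, and let $\sfX$ be $\sfF_4$, $\sfG_2$, or $\sfC_n$ with $n\geq3$. Then
\[ H_2\bigl(\sfX(k,\ell)\bigr)\cong\KX(k,\ell), \]
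and the map $H_2(\sfX(k,\ell))\to H_2(\sfX(\ell))$ is injective. For $\sfF_4$ and $\sfG_2$, its image is the subgroup $K_2(k)+pK_2(\ell)$ of $K_2(\ell)$.
\end{theorem}
\begin{proof}
Let $r$ be a simple root, other than the long simple root of $\sfC_n$. There is a root of the same length at an angle of $120^\circ$ from $r$, so $r(T)=k_r^\times$. By \eqref{eq:comm}, $c_r$ is then bimultiplicative, and it factors through $K_2(k_r)$.

By \eqref{eq:adj} with $j=1$, simple roots of the same length give the same map. So there are only two maps,
\[ c_{\mathrm{long}}\colon\KX(k)\to A\qquad\text{and}\qquad c_{\mathrm{short}}\colon K_2(\ell)\to A. \]
By \eqref{eq:adj} with $j=p$, they satisfy
\[ c_{\mathrm{long}}(x,y^p)=c_{\mathrm{short}}(x,y)\qquad(x\in k^\times,\ y\in\ell^\times). \]
Hence they define a homomorphism $\KX(k,\ell)\to A$, which is surjective by Proposition~\ref{pr:gen}.

The same identity for $\sfX(\ell,\ell)=\sfX(\ell)$ shows that in this group, $c_{\mathrm{short}}=\varepsilon$. So the composition
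\[ \KX(k,\ell)\longrightarrow A\longrightarrow H_2(\sfX(\ell))=\KX(\ell) \]
is $(\res,\varepsilon)$, which is injective by Proposition~\ref{pr:inj}.
\end{proof}

Here $K_2(k)$ really is a subgroup of $K_2(\ell)$. Indeed, the composition of $\res$ with the map induced by the Frobenius $\ell\to k$ is multiplication by $p^2$, which is injective by~(b). The groups of type $\sfB_n$, $n\geq3$, are covered by Remark~\ref{rem:Bn}.

\section{The multipliers of the large Ree groups}

In this section, $G={}^2\sfF_4(K,\sigma)^\dagger$. We first show that the Suzuki subgroup contributes little beyond commutators of torus elements.

\begin{proposition}\label{pr:suzuki}
Let $C\subseteq A$ be generated by $e(T,T)$. Then $2(A\cap\hat T_\beta)\subseteq C$. If $K$ is perfect, then $A\cap\hat T_\beta\subseteq C$.
\end{proposition}
\begin{proof}
We compute in $\hat G/C$, keeping the same notation; so $\hat T$ is now abelian.

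Let $z=(0,1)\in U_\beta$. The non-trivial central elements of $U_\beta$ are the involutions $z_t$, $t\in K^\times$. By \eqref{eq:equiv}, the elements $\hat w_t:=\hat\mu(z_t)$ are involutions as well. Put $\hat w=\hat w_1$, and let $L$ be the group generated by all $\hat w_t$. It is normalized by $\hat T$.

If $h\in T$ and $r_3(h)=t$, then $\hat w_t\hat w=\hat h\cdot\hat w\hat h^{-1}\hat w^{-1}$. Since $\hat T$ is abelian and $r_3(T)=K^\times$, the map $t\mapsto\hat w_t\hat w$ is a homomorphism, and its image has index $2$ in $L$. By \eqref{eq:norm}, it lifts the injective map $t\mapsto h_\beta(t^{2+\sigma})$. Hence
\begin{equation}\label{eq:LA}
L\cap A=1.
\end{equation}

\smallskip

Next, we claim that for $1\neq u\in U_\beta$,
\begin{equation}\label{eq:inL}
\mathcal N(u)\in K^\sigma\quad\Longrightarrow\quad\hat\mu(u)\in L.
\end{equation}
We may assume that $u=(a,b)$ with $a\neq0$. The $T$-orbit of $u$ is determined by $q(u):=b/a^{1+\sigma}$. As $\mathcal N(u)=a^{2+\sigma}\bigl(1+q(u)+q(u)^\sigma\bigr)$, the hypothesis means that $q(u)\in K^\sigma$. So for each element of $K^\sigma$, we need to find one $u$ with this value of $q(u)$ and with $\hat\mu(u)\in L$.

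The Suzuki group over $\F_2$ is the Frobenius group of order $20$. In this group $wzw=\rho w\rho^{-1}$, where $\rho$ is one of the two mutually inverse elements $(1,0)$ and $(1,1)$. Put $\hat\rho_-=\hat w\hat\rho\hat w\in\hat U_{-\beta}$. By the definition of $\hat w$, the relation lifts to
\begin{equation}\label{eq:structure}
\hat z=\hat\rho_-\,\hat w\,\hat\rho_-^{-1}.
\end{equation}
This can be rewritten as $(\hat w\hat z\hat w)\,\hat\rho\,\hat\rho_-^{-1}=\hat w$. So $\hat\mu(\rho^{\pm1})=\hat w$, which takes care of the values $0$ and $1$.

Now let $s\in K\setminus\{0,1\}$ and put $t=s^{-1}$ and $u=\rho_s^{-1}\rho$. Conjugating \eqref{eq:structure} by a torus element gives $\hat z_t=(\hat w\hat\rho_s\hat w)\,\hat w_t\,(\hat w\hat\rho_s\hat w)^{-1}$. We multiply this by \eqref{eq:structure} and find
\[ \hat z_t\hat z\in\hat U_{-\beta}\;\hat w_t\hat w\,\hat u\;\hat U_{-\beta},\qquad\text{so}\qquad\hat\mu(z_tz)=\hat w_t\hat w\,\hat\mu(u). \]
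Hence $\hat\mu(u)\in L$. If $\rho=(1,1)$, then $u=(1+s,1+s)$ and $q(u)=(1+s)^{-\sigma}$. If $\rho=(1,0)$, then $u=(1+s,s+s^{1+\sigma})$ and $q(u)=s/(1+s)$. In either case, every element of $K^\sigma\setminus\{0,1\}$ occurs. This proves \eqref{eq:inL}.

If $K$ is perfect, we conclude that $\hat T_\beta\subseteq L$, and \eqref{eq:LA} finishes the proof.

\smallskip

For general $K$, we show that $\hat m=\hat\mu(u)$ is an involution for every non-central $u\in U_\beta$. By \eqref{eq:norm} and \eqref{eq:w}, $\hat m^2\in A$. Write $\hat u=\hat v_1\hat m\hat v_2$ with $v_1,v_2\in U_{-\beta}$, and put $u'=m^{-1}v_2v_1m\in U_\beta$. Then $\hat u^2=\hat v_1\,\hat m^2\,\hat u'\,\hat v_2$. Since $u^2\neq1$, we have $u'\neq1$ and
\[ \hat\mu(u^2)=\hat m^2\,\hat\mu(u'). \]
Now $u^2$ is central in $U_\beta$, so $\mathcal N(u')=\mathcal N(u^2)\in K^\sigma$. By \eqref{eq:inL}, we get $\hat m^2\in L\cap A=1$.

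The abelian group $\hat T_\beta$ is thus generated by products $\hat\mu(u)\hat w$ of two involutions, so it is inverted by $\hat w$. As $\hat w$ centralizes $A$, the group $A\cap\hat T_\beta$ is killed by $2$.
\end{proof}

\begin{theorem}\label{thm:ree}
Let $(K,\sigma)$ be an infinite twisted field of characteristic $2$, let $G={}^2\sfF_4(K,\sigma)^\dagger$, and let $\iota\colon H_2(G)\to H_2(\sfF_4(K))=K_2(K)$ be the natural map.
\begin{enumerate}[\rm(i)]
\item If $K$ is perfect, then $H_2(G)\cong K_2(K,\sigma)$. The map $\iota$ is injective, with image $\{\xi\in K_2(K)\mid\sigma_*\xi=2\xi\}$.
\item In general, $H_2(G)\half\cong K_2(K,\sigma)\half$, and the kernel of $\iota$ is the $2$-primary torsion subgroup of $H_2(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (e), there is a homomorphism $c\colon K_2(K)\to A$ with $c\{x,y\}=2c_\alpha(x,y)$. If $K$ is perfect, then $I(K)=0$, so $c$ and $c_\alpha$ have the same image.

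Let $x\in K^\times$ and $y\in K^\dagger$. By \eqref{eq:comm} and \eqref{eq:chars}, $e(h_\beta(y),h_\alpha(x))=-c_\alpha(x,y^{-1})$, so
\[ 2e\bigl(h_\alpha(x),h_\beta(y)\bigr)=-c\{x,y\}. \]
On the other hand, $e$ is invariant under $w$, so \eqref{eq:w} gives
\[ e\bigl(h_\alpha(x),h_\beta(y)\bigr)=-e\bigl(h_\alpha(x),h_\beta(y)\bigr)-e\bigl(h_\beta(x^{2+\sigma}),h_\beta(y)\bigr). \]
Together, these show that $e(h_\beta(x^{2+\sigma}),h_\beta(y))=c\{x,y\}$. Replacing $x$ by $x^{2-\sigma}$, we get
\begin{equation}\label{eq:ebb}
e\bigl(h_\beta(x^2),h_\beta(y)\bigr)=c\{x^{2-\sigma},y\}.
\end{equation}

This has two consequences. First, by \eqref{eq:comm} and \eqref{eq:ebb}, the image of $c_\alpha$ contains $2C$, and it contains $C$ if $K$ is perfect. By Propositions~\ref{pr:gen} and~\ref{pr:suzuki}, it follows that $c$ is surjective if $K$ is perfect, and surjective after inverting $2$ in general.

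Second, for $x,y\in K^\dagger$, the left hand side of \eqref{eq:ebb} is skew-symmetric. So $c\{x^{2-\sigma},y\}=c\{x,y^{2-\sigma}\}$, that is,
\[ c\{x^\sigma,y\}=c\{x,y^\sigma\}\qquad(x,y\in K^\dagger). \]
Recall that $K^\dagger$ contains all squares. So $c$ induces a surjection
\[ \bar c\colon K_2(K,\sigma)\half\to A\half, \]
and a surjection $\bar c\colon K_2(K,\sigma)\to A$ if $K$ is perfect.

\smallskip

Let $M=K_2(K)\half$. The Frobenius acts on $K_2(K)$ as multiplication by $4$. So $M=K_2(K)$ if $K$ is perfect, and in general $\theta:=\frac12\sigma_*$ is an involution of $M$. The symbols $\{x^\sigma,y\}$ generate $M$ over $\Z\half$, and $\theta\{x^\sigma,y\}=\{x,y^\sigma\}$. Hence in both cases, the source of $\bar c$ is $M/(1-\theta)M$.

The group $\langle U_\alpha,U_{-\alpha}\rangle$ is embedded by $(\sigma,\mathrm{id})$ in the product of the commuting groups $\SL_2(K)$ of the long root $r_1$ and the short root $r_4$. Therefore
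\[ \iota\,c_\alpha(x,y)=\{x^\sigma,y^\sigma\}+2\{x,y\}, \]
and $\iota\circ\bar c=4(1+\theta)$. This map is an isomorphism from $M/(1-\theta)M$ onto the group of fixed points of $\theta$. So $\bar c$ is an isomorphism, and $\iota$ is injective on its target. This proves (i) and the first part of (ii). The last part follows since $K_2(K)$ has no $2$-torsion.
\end{proof}

\section{Central extensions from trees}

We now turn to the groups of rank one, so $\sfX$ is $\sfC_2$ or $\sfG_2$. In view of Theorem~\ref{thm:ree}, one would expect $H_2({}^2\sfX(K,\sigma)^\dagger)\to\KX(K)$ to be injective up to torsion. We show that it is not.

Our tool is the following cocycle. It is modelled on the cross-ratio identity behind the Bloch group, and it takes values in the same group as the Sah--Arnoux--Fathi invariant. For a different geometric cocycle on groups of rank one, see \cite{KT}.

\begin{proposition}\label{pr:tree}
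Let a group $\Gamma$ act by isometries on an $\R$-tree. Then there is a homomorphism $\kappa\colon H_2(\Gamma)\to\bigwedge^2_\Q\R$ with the following property. If $g,h\in\Gamma$ commute and translate a common line in the same direction, over distances $a,b\geq0$, then $\kappa$ takes the value $2\,b\wedge a$ on the cycle $[g|h]-[h|g]$.
\end{proposition}
\begin{proof}
The expression $\omega(a,b,c):=a\wedge b+b\wedge c+c\wedge a$ vanishes when two of its arguments are equal. For points $o_0,o_1,\dots$ of the tree, with distances $d_{ij}$, put
\[ \kappa(o_0,o_1,o_2):=\omega(d_{12},d_{02},d_{01}). \]
Comparing the twelve terms on both sides, we find that
\[ \sum_{i=0}^3(-1)^i\kappa(o_0,\dots,\widehat{o_i},\dots,o_3)=\omega(d_{01}+d_{23},\,d_{02}+d_{13},\,d_{03}+d_{12}). \]
In a tree, two of these three sums are equal, so the right hand side is zero. Hence, for a base point $o$, the map $(g_0,g_1,g_2)\mapsto\kappa(g_0o,g_1o,g_2o)$ is a homogeneous $2$-cocycle. Its class does not depend on $o$, since the complex of tuples of points is acyclic. If we take $o$ on the common line, then its value on $[g|h]$ is $\omega(b,a+b,a)=b\wedge a$.
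\end{proof}

A non-trivial real valuation $v$ of $K$ is called \emph{$\sigma$-invariant} if $v(x^\sigma)=\sqrt p\,v(x)$ for all $x\in K^\times$.

\begin{proposition}\label{pr:val}
Let $(K,\sigma)$ be an infinite twisted field which is finitely generated, or which is the perfect closure of a finitely generated twisted field. For each $n$, there are $\sigma$-invariant valuations $v_1,\dots,v_n$ and elements $t_1,\dots,t_n\in K^\times$ with $v_i(t_i)>0$ and $v_i(t_j)=0$ for $i\neq j$.
\end{proposition}
\begin{proof}
Valuations extend uniquely to the perfect closure, so we may assume that $K$ is finitely generated. Let $\F_q$ be its field of constants. Choose a $p$-basis $\xi_1,\dots,\xi_d$ of $K$ over $K^\sigma$. Then the $\xi_i$ and the $\xi_i^\sigma$ together form a $p$-basis of $K$. So $K$ is the fraction field of a finitely generated $\F_q$-algebra $S$ on which these $2d$ elements are \'etale coordinates. We can take $S$ to be $\sigma$-stable: adjoin the images of a set of generators under $\sigma$, and then invert a suitable element $ff^\sigma$.

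We use a theorem of Hrushovski; see \cite{Va}. If $\varphi$ is a dominant endomorphism of a geometrically irreducible variety over $\F_q$, then the $\overline{\F}_q$-points at which $\varphi$ agrees with some power of the Frobenius are Zariski dense. We apply this to the composition of $\sigma$ with a power of the absolute Frobenius that makes it $\F_q$-linear. This gives infinitely many maximal ideals $\mathfrak m$ of $S$ with $\sigma^{-1}(\mathfrak m)=\mathfrak m$.

The completion of $S$ at such an ideal is $F[[x_1,\dots,x_d,y_1,\dots,y_d]]$, where $F$ is the finite residue field, $x_i=\xi_i-a_i$ with $a_i\in F$, and $y_i=x_i^\sigma$. We have $y_i^\sigma=x_i^p$. So the order of a power series, with weight $1$ for the $x_i$ and weight $\sqrt p$ for the $y_i$, defines a $\sigma$-invariant valuation of $K$ with center $\mathfrak m$. Now take $n$ of these ideals, and choose $t_i\neq0$ in the $i$-th one and in none of the others.
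\end{proof}

\begin{theorem}\label{thm:rankone}
Let $(K,\sigma)$ be as in Proposition~\ref{pr:val}, and let $G={}^2\sfX(K,\sigma)^\dagger$ be a Suzuki group or a small Ree group. Then the kernel of
\[ H_2(G)\to H_2(\sfX(K)) \]
has infinite rank. In particular, $G$ has central extensions by $\Q$ of which infinitely many are linearly independent modulo those restricted from $\sfX(K)$.
\end{theorem}
\begin{proof}
Let $r$ be the long and $s$ the short simple root of $\sfX$, and put $h(x)=h_r(x^\sigma)h_s(x)$. These elements normalize $G$ and are inverted by its Weyl element, so their squares lie in $G$. For $x\in K^\times$, let
\[ \zeta(x):=e\bigl(h(x)^2,h(x^\sigma)^2\bigr)\in H_2(G). \]
Up to a universal sign, $e(g,h)$ is the class of the cycle $[g|h]-[h|g]$.

We first show that $\zeta(x)$ vanishes in $H_2(\sfX(K))$. By \eqref{eq:comm} and \eqref{eq:adj}, the commutator pairing of $\sfX(K)$, followed by the map $\KX(K)\to K_2(K)$, is given by
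\begin{gather*}
e(h_r(x),h_r(y))=2\{x,y\},\qquad e(h_s(x),h_s(y))=2p\{x,y\},\\
e(h_r(x),h_s(y))=e(h_s(x),h_r(y))=-p\{x,y\}.
\end{gather*}
With $y=x^\sigma$, we have $h(x)=h_r(y)h_s(x)$ and $h(y)=h_r(x^p)h_s(y)$. So the image of $e(h(x),h(y))$ in $K_2(K)$ is
\[ 2p\{y,x\}-p\{y,y\}-p^2\{x,x\}+2p\{x,y\}=-p\{y,-1\}-p^2\{x,-1\}, \]
which is killed by $2$. By (e), so is the kernel of $\KX(K)\to K_2(K)$. Hence the image $4e(h(x),h(y))$ of $\zeta(x)$ in $\KX(K)$ is zero.

\smallskip

Now let $v$ be a $\sigma$-invariant valuation. By a result of Tits, proved in full by Hitzelberger, Kramer and Weiss \cite[Theorem~2.1]{HKW}, $v$ extends to a valuation of the root datum of $G$, and $G$ acts on the corresponding $\R$-tree. We can scale the metric so that $h(x)^2$ translates the standard apartment by $v(x)$. Proposition~\ref{pr:tree} gives a homomorphism $\kappa_v$ on $H_2(G)$ such that
\[ \kappa_v(\zeta(x))=\pm2\;v(x)\wedge\bigl(\sqrt p\,v(x)\bigr)\qquad\text{if }v(x)\geq0. \]
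Since $\sqrt p$ is irrational, this is zero only when $v(x)=0$. With $v_i$ and $t_j$ as in Proposition~\ref{pr:val}, we see that $\kappa_{v_i}(\zeta(t_j))\neq0$ if and only if $i=j$. So $\zeta(t_1),\dots,\zeta(t_n)$ are linearly independent, and $n$ was arbitrary. The last assertion follows from $H^2(G,\Q)=\mathrm{Hom}(H_2(G),\Q)$.
\end{proof}

\section{A concluding remark}

\begin{remark}
Let $K$ be the perfect closure of $\F_2(x,y)$, with $x^\sigma=y$ and $y^\sigma=x^2$. Theorems~\ref{thm:ree}(i) and~\ref{thm:rankone} both apply to this field. The class $\zeta(x)$ has infinite order in the multiplier of the Suzuki group, as the valuation with weights $1$ and $\sqrt2$ shows. It vanishes in $\sfF_4(K)$, and therefore it already vanishes in ${}^2\sfF_4(K,\sigma)$.

Over an ordinary infinite field of characteristic $2$, passing from $\SL_2$ to a Chevalley group of higher rank only kills $2$-torsion in the multiplier, by (a) and~(e). Over $\F_{\sqrt2}$, the corresponding step kills a group of infinite rank. A presentation for the multiplier of a Suzuki group must therefore look quite different from Matsumoto's. It would be interesting to know whether the maps $\kappa_v$ detect the whole kernel in Theorem~\ref{thm:rankone}, up to torsion.
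\end{remark}

\end{document}
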